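\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bdd}{\partial}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hQ}{\widehat{Q}}

\begin{document}

\title{Reducing surgery on a knot and a pair of disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose surgery on a non-trivial knot $K \subset S^3$ produces a reducible manifold, and $Q$ is the planar surface in the knot exterior given by a minimal reducing sphere. Then either $K$ is cabled, or $K$ runs alternately through two disjoint disks, each carrying a great web, that divide $Q$ into pieces satisfying an exact Euler characteristic formula. This is a sharp form of the combinatorial theorem of Gordon and Luecke.

Applications: if $K$ is not cabled, then
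\begin{itemize}
\item cutting $K$ along one of the disks leaves at most four bundles of parallel arcs,
\item in that disk, arcs that join the same two components of $\bdd Q$ advance the same distance along $K$, and
\item some disk face of the intersection graph on the reducing sphere has all its vertices parallel.
\end{itemize}
The Cabling Conjecture itself is not proved.
\end{abstract}

\maketitle

Which surgeries on a knot give a reducible manifold? For a knot of winding number zero in a manifold that fibers over the circle, Scharlemann and Thompson \cite{ST} answer this with sutured manifold theory: the knot is local, is cabled, or can be moved into a fiber. In $S^3$ there is no fiber with which to begin. There the Cabling Conjecture \cite{GS} predicts that cables (torus knots included) are the only non-trivial examples. It holds for satellite knots \cite{Sch}, and much of what is known in general comes from
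\begin{itemize}
\item thin position \cite{Ga},
\item the combinatorics of two intersecting planar surfaces (\cite{GL2}, \cite{Pa}), and
\item the minimality of the reducing sphere (\cite{GL3}, \cite{Ho}).
\end{itemize}

This paper falls short of the conjecture. It shows that these three tools, used together, leave no slack: in a counterexample an entire family of inequalities must be equalities.

Throughout, $K \subset S^3$ is a non-trivial knot with a reducible surgery, and $\hQ$ is a reducing sphere that meets the core of the surgery in the least possible number $q$ of points. The part of $\hQ$ in $S^3 - \eta(K)$ is denoted $Q$. Web disks and their edges are defined just below.

\begin{thm} \label{thm:main}
Either $K$ is cabled, or there are disjoint web disks $D, D'$, through which $K$ passes alternately, with the following property. If $\Phi$ is any component of $Q$ cut open along the edges of $D \cup D'$, and $k(\Phi)$ is the number of copies of edges in $\bdd \Phi$, then
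\begin{equation} \label{eq:main}
k(\Phi) = |\Phi \cap (\bdd D \cup \bdd D')| + 2\chi(\Phi).
\end{equation}
\end{thm}

The disks may be parallel. The closest earlier result is the existence of a single web disk. This follows from the great web theorem of Gordon and Luecke (\cite{GL2}, \cite{GL3}, \cite{Go}) and a theorem of Hoffman \cite{Ho}; see \cite{Zu}. It gives the total number of points of $\bdd D \cap Q$, but does not say in which pieces of $Q$ they lie. Grove \cite{Gr}, building on work of Hoffman, finds several webs in his proof of the conjecture for bridge number at most five. His rooted trees of edges are closely related to Case 2 of our proof. What is added here is the alternating pair, the formula (\ref{eq:main}), and the consequences in Section \ref{sect:app}.

The strategy of Section \ref{sect:found} is that of \cite{GL2}. Lemmas \ref{lemma:deriv}--\ref{lemma:chain} are versions of its derivative, relative derivative and inherited type. Since we need more from them than the published conclusion, they are proved here in full.

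\begin{defin}
A disk $D \subset S^3$, transverse to $K$ and $Q$, is a {\bf web disk} if
\begin{itemize}
\item $D$ meets $K$, always with the same sign, and each meridian in $D \cap \bdd\eta(K)$ meets each component of $\bdd Q$ once, and
\item $D \cap Q$ consists of arcs with both ends on $\bdd Q$, called the {\bf edges} of $D$, together with $q-2$ arcs that run from $\bdd D$ to distinct components of $\bdd Q$.
\end{itemize}
\end{defin}

\section{A review of Gordon--Luecke and Hoffman: the two graphs}

The surgery slope is integral \cite{GL1} and $\hQ$ separates \cite{Ga}. If $q = 2$ then $K$ is cabled, so from now on assume $q > 2$.

Thin position \cite{Ga} gives a sphere $\hP \subset S^3$ that meets $K$ in a non-empty set $V$ of {\em points}, so that $P = \hP - \eta(K)$ is transverse to $Q$ and no arc of $P \cap Q$ is boundary parallel in either surface. Each component of $\bdd P$ meets each component of $\bdd Q$ once. Since $Q$ is incompressible, we may assume that no circle of $P \cap Q$ bounds a disk in $P$.

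Call the components of $\bdd Q$ {\em vertices} and the arcs of $P \cap Q$ {\em edges}. The edges form a graph $G_P \subset \hP$ on the points and a graph $G_Q \subset \hQ$ on the vertices. Each pair $(u,x)$, with $u$ a point and $x$ a vertex, is an {\em end} of exactly one edge.

Orient $K$, $P$ and $Q$, and let $s(u) = \pm 1$ be the sign of the intersection $u \in K \cap \hP$. Each vertex $x$ is a longitude of $K$, so it can be identified with $K$. Let $\epsilon(x) = 1$ if its orientation as part of $\bdd Q$ agrees with that of $K$, and $\epsilon(x) = -1$ otherwise. The {\em character} of $(u,x)$ is $s(u)\epsilon(x)$. The {\em parity rule} says that the two ends of an edge have opposite characters.

An {\em $x$-cycle} is a directed cycle in $G_P$, on points of one sign, in which each edge starts at an end of the form $(u,x)$. It is {\em great} if one of the disks it bounds contains no point of the other sign.

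\begin{prop}[\cite{GL3}, \cite{Ho}] \label{prop:hoffman}
There are two vertices, called {\bf special}, so that for any great $x$-cycle, $x$ is special and each edge of the cycle joins the two special vertices.
\end{prop}

Indeed, by \cite{Ho} each great $x$-cycle is a Scharlemann cycle, and by \cite{GL3} all Scharlemann cycles use the same two vertices. Both facts are restated in \cite{Gr} and \cite{Zu}. The other $q-2$ vertices are {\em regular}.

Subgraphs of $G_Q$ will always contain all the vertices. A {\em face} of a subgraph is a component $\Phi$ of $Q$ cut open along its edges. Its boundary consists of {\em sides}, which are copies of edges, and {\em corners}, which lie in $\bdd Q$. Let $k(\Phi)$ be the number of sides. For $\emptyset \neq L \subset V$, let $G(L)$ be the subgraph whose edges have at least one end at a point of $L$.

\begin{defin}
An {\bf orientation} $T$ for $L$ is a choice of direction on each {\bf $L$-interval}, that is, on each component $I$ of $K - L$. Write $T(I) = 1$ if this is the direction of $K$, and $T(I) = -1$ if not.

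Since each vertex is a copy of $K$, $T$ directs every corner. A disk face is {\bf cyclic} if all its corners are directed the same way around its boundary; equivalently, $\epsilon(x)T(I)$ is the same on all its corners. The pair $(L,T)$ is {\bf free} if $G(L)$ has no cyclic disk face.
\end{defin}

If $(L,T)$ is free then so is $(L,-T)$. In the language of \cite{GL2}, a cyclic face is one that represents the type $T$. If $G_Q$ represented all types then $H_1(S^3)$ would have torsion, so:

\begin{prop}[\cite{GL2}, \cite{Pa}] \label{prop:parry}
There is an orientation $T$ so that $(V,T)$ is free.
\end{prop}

These two propositions are the only deep combinatorial results we quote.

Fix a base point $\infty \in P$ that is not on any edge. A cycle of $G_P$ {\em encloses} the points that lie strictly on the side away from $\infty$. A non-empty set $U \subset V$ is {\em great} if its points have one sign and no cycle on points of $U$ encloses a point of the other sign. A {\em ghost} of $U$ is an end $(u,x)$, $u \in U$, whose edge leads to a point not in $U$.

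\begin{lemma} \label{lemma:ghost}
A great set $U$ has a ghost at each regular vertex. If it has only $q-2$ ghosts, then $U = K \cap D$ for a web disk $D \subset \hP$.
\end{lemma}

\begin{proof}
If $U$ had no ghost at $x$, then repeatedly leaving a point $u \in U$ by the edge at $(u,x)$ would produce a great $x$-cycle. So the first statement follows from Proposition \ref{prop:hoffman}.

Suppose there are only $q-2$ ghosts. Non-empty subsets of great sets are great, so the first statement shows that the subgraph of $G_P$ spanned by $U$ is connected. Let $U'$ be the set of points that lie in its bounded complementary regions. The set $U \cup U'$ is great. If $U'$ were non-empty it would have at least $q-2$ ghosts, all leading to $U$. These would account for all the ghosts of $U$, so $U \cup U'$ would have none, a contradiction. Thus $U'$ is empty. Take for $D$ a thin neighborhood of the union of the subgraph and its bounded complementary regions.
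\end{proof}

The plan is now as follows. A free orientation singles out two sets of points which together have at most $2(q-2)$ ghosts, and this bound is a sum of inequalities, one for each face. If both sets are great, then Lemma \ref{lemma:ghost} forces equality in every face. The work lies in altering the orientation, while keeping it free, until that happens.

\section{Foundational lemmas on free orientations} \label{sect:found}

Given $(L,T)$, a point is a {\em source} if $K$ is directed away from it on both sides, and a {\em sink} if $K$ is directed towards it on both sides. Sources and sinks lie in $L$ and alternate along $K$. A side of a face is {\em diverging} if the corners at both its ends are directed away from it, and {\em converging} if both are directed towards it. An edge is a {\em switch edge} if it joins a source to a source or a sink to a sink. It is {\em idle} if it has no diverging side and no end at a sink.

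For a face $\Phi$ of any subgraph of $G(L)$, let
\begin{itemize}
\item $a(\Phi)$ be the number of diverging sides,
\item $b(\Phi)$ be the number of times a sink occurs in the interior of a corner, and
\item $n(\Phi)$ and $z(\Phi)$ be the numbers of switch edges and of idle edges of $G(L)$ that lie in the interior of $\Phi$.
\end{itemize}

\begin{lemma} \label{lemma:count}
If $(L,T)$ is free, then every face $\Phi$ of a subgraph of $G(L)$ satisfies
$$a(\Phi) + n(\Phi) \geq b(\Phi) + \chi(\Phi) + z(\Phi).$$
\end{lemma}

\begin{proof}
For a face of $G(L)$ itself, $b = n = z = 0$. If it is not a disk, $\chi \leq 0$. If it is a disk, it is not cyclic and so has a diverging side. In both cases $a - b - \chi \geq 0$.

Now assemble $\Phi$ from faces of $G(L)$, erasing one edge $e$ at a time. Each step lowers the total Euler characteristic by one. So it changes the total of $a - b - \chi$ by $1 - c(e)$, where $c(e)$ is the number of diverging sides of $e$ plus the number of ends of $e$ at sinks. For a switch edge $c(e) = 2$, for an idle edge $c(e) = 0$, and for any other edge $c(e) = 1$.
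\end{proof}

The next lemma discards the sinks, except for those in a protected set $L_0$, which may be empty.

\begin{lemma} \label{lemma:deriv}
Suppose $(L,T)$ is free, $C \neq \emptyset$ is its set of sources, and $L_0 \subset L$. Suppose each edge with one end in $L_0$ has its other end in $L' = L_0 \cup C$. Fix $\theta = \pm 1$. For an $L'$-interval $I$, put $T'(I) = \theta s(u)$ if $I$ contains a sink $u$, and let $T' = T$ on $I$ if it contains none. Then $(L',T')$ is free.
\end{lemma}

\begin{proof}
An $L'$-interval contains at most one sink, so $T'$ is well defined. Suppose a disk face $\Phi$ of $G(L')$ is cyclic for $T'$.

A switch edge of $T$ in the interior of $\Phi$ is not in $G(L')$, so it joins sinks that lie in $L'$-intervals. Since $\Phi$ is cyclic, the definition of $T'$ gives its two ends the same character, contrary to the parity rule. So there is no such edge. Also, no source of $T$ is interior to a corner of $\Phi$. Lemma \ref{lemma:count}, applied to $-T$, then shows that $\Phi$ has a side that is converging for $T$.

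Neither end of this side is at a source. One end is in $L'$, hence in $L_0$, and by hypothesis so is the other. If $T$ directs an $L'$-interval towards one of its endpoints, then the interval contains no sink, so $T' = T$ on it. The side is therefore converging for $T'$ as well. This is impossible in a cyclic face.
\end{proof}

Once the signs are sufficiently uniform, everything outside $L_0$ can be discarded by a majority vote.

\begin{lemma} \label{lemma:vote}
Suppose $(L,R)$ is free, $\emptyset \neq L_0 \subset L$, and $C \subset L - L_0$ is a set of sources, all of sign $\sigma$. Suppose that
\begin{enumerate}
\item each edge with one end in $L_0$ has its other end in $L_0 \cup C$,
\item all sinks outside $L_0$ have the same sign, and
\item each source that lies between two sinks in the same $L_0$-interval is in $C$.
\end{enumerate}
Then $L_0$ has a free orientation.
\end{lemma}

\begin{proof}
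A {\em start} of an $L_0$-interval $I$ is either a source in $I$ or an endpoint at which $R$ points into $I$. Along $I$ the starts alternate with the sinks in $I$, beginning and ending with a start. Let each start $u$ cast the vote $s(u)$, and each sink in $I$ the vote $\sigma$. The number of votes is odd. Put $T'(I) = \sigma$ if $I$ meets $C$; otherwise let $T'(I)$ be the majority vote. A start or sink {\em dissents} if its vote is not $T'(I)$.

\medskip

\noindent{\bf Claim:} A corner of a face of $G(L_0)$, including its endpoints, has no more dissenters than it has interior sinks.

\medskip

By (1), the corner is obtained from an $L_0$-interval $I$ by cutting at points of $C$. If $I$ misses $C$, the corner is all of $I$. With $j$ sinks there are $2j+1$ votes, of which at most $j$ dissent. If $I$ meets $C$, then by (3) only its first and last starts can dissent. A dissenting first start is not in $C$, so it is followed by a sink that comes before all points of $C \cap I$. That sink lies in the same corner. In the same way, a dissenting last start shares a corner with a sink that comes after all points of $C \cap I$. These two sinks are distinct, and the claim follows.

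\medskip

Suppose a disk face $\Phi$ of $G(L_0)$ is cyclic for $T'$. Then all non-dissenting starts in $\bdd\Phi$ have the same character. By (2), all non-dissenting sinks also share a character. Now compute $a$, $b$ and $n$ using $R$. The two ends of a diverging side are starts, and the two ends of an interior switch edge are both starts or both sinks. By the parity rule, each such side or edge has a dissenting end. Different sides and edges use different ends in $\bdd \Phi$, so the claim gives $a(\Phi) + n(\Phi) \leq b(\Phi)$. This contradicts Lemma \ref{lemma:count}.
\end{proof}

\begin{lemma} \label{lemma:chain}
Suppose $(L,T)$ is free and has a sink. Then there is a free pair whose set of sources $C$ and set of sinks $A$ are non-empty subsets of $L$, so that
\begin{enumerate}
\item the points of $C$ have one sign, as do the points of $A$, and
\item if $Z$ is a non-empty subset of $C$ or of $A$, and $L_0$ is a non-empty subset of $L - Z$ all of whose ghosts lead to $Z$, then $L_0$ has a free orientation.
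\end{enumerate}
\end{lemma}

\begin{proof}
Begin with $(L_1,T_1) = (L,T)$. If the sources and sinks of $(L_j,T_j)$ satisfy (1), stop. Otherwise, after reversing $T_j$ if necessary, there are sinks of both signs. Apply Lemma \ref{lemma:deriv} with empty protected set to get $(L_{j+1},T_{j+1})$. The new orientation is not constant, so it has a sink, and $L_{j+1}$ is smaller than $L_j$. The process therefore ends, at a pair $(L_r,T_r)$ that satisfies (1).

Let $Z$ and $L_0$ be as in (2). After reversing $T_r$ if necessary, $Z \subset C$. With all reversals made, $L_{j+1}$ is the set of sources of $T_j$, and $T_{j+1}$ is given by Lemma \ref{lemma:deriv} for some sign $\theta_j$. In particular the points of $Z$ are sources of every $T_j$.

Now repeat the construction with the same signs $\theta_j$, but protecting $L_0$. This will give free orientations $R_1 = T_1, R_2, \ldots, R_r$. A {\em basin} of $R_j$ is a component of $K - (L_0 \cup \{\text{sources of } R_j\})$ that contains a sink of $R_j$. We prove by induction that
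\begin{itemize}
\item[(a)] each source of $T_j$ outside $L_0$ is a source of $R_j$, and
\item[(b)] $R_j = T_j$ on each basin of $R_j$.
\end{itemize}
Both are clear for $j=1$. Given (a), the points of $Z$ are sources of $R_j$, so Lemma \ref{lemma:deriv} does apply and defines $R_{j+1}$. The intervals on which it is defined are of two kinds. The first kind are the basins of $R_j$. By (b), such a basin lies in the $L_{j+1}$-interval that contains the same sink, so $R_{j+1} = T_{j+1}$ on it. An interval of the second kind contains no sink. On it $R_{j+1} = R_j$, and it is directed towards a point of $L_0$.

A source $u \notin L_0$ of $T_{j+1}$ is a source of $T_j$, hence of $R_j$. So $R_{j+1}$ directs each adjacent interval, of either kind, away from $u$. This proves (a) for $j+1$. A basin of $R_{j+1}$ is made up of intervals none of which is directed towards a point of $L_0$. They are all of the first kind, which proves (b).

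Finally, apply Lemma \ref{lemma:vote} to $R_r$ and the set $C - L_0$. By (a) this is a set of sources, and it contains $Z$. By (b), each sink of $R_r$ outside $L_0$ is in $A$. A source that lies between two sinks in the same $L_0$-interval has a basin on each side, so by (b) it is in $C$. All three hypotheses hold.
\end{proof}

\section{The main theorem}

\noindent {\bf Theorem \ref{thm:main}} {\em Either $K$ is cabled, or there are disjoint web disks $D, D'$, through which $K$ passes alternately, so that each component $\Phi$ of $Q$ cut open along the edges of $D \cup D'$ satisfies}
$$k(\Phi) = |\Phi \cap (\bdd D \cup \bdd D')| + 2\chi(\Phi).$$

\begin{proof}
Since $\chi(Q) = 2-q$, the faces of any subgraph of $G_Q$ satisfy
\begin{equation} \label{eq:euler}
\sum_\Phi \bigl( k(\Phi) - 2\chi(\Phi) \bigr) = 2(q-2).
\end{equation}

Call $L \subset V$ {\em admissible} if either $L = V$, or $L$ is the set enclosed by a cycle on points of one sign and $L$ contains a point of the other sign. A cycle on points of an admissible set encloses only points of that set. By Proposition \ref{prop:parry}, some admissible set has a free orientation. Choose a free pair $(L,T)$ with $L$ admissible and as small as possible.

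\bigskip

\noindent{\bf Case 1:} $T$ has a sink.

\bigskip

Let $C$ and $A$ be given by Lemma \ref{lemma:chain}. Both are great. For suppose a cycle with point set $Z$, contained in $C$ or in $A$, enclosed a point of the other sign. The set $L_0$ it encloses would be admissible and smaller than $L$, and all its ghosts would lead to $Z$. By Lemma \ref{lemma:chain} it would have a free orientation, contrary to the choice of $L$.

Use the free orientation whose sources and sinks are $C$ and $A$, and consider the subgraph formed by its switch edges. For a face $\Phi$ of this subgraph, let $k_C$ and $k_A$ be the numbers of sides with ends in $C$ and in $A$. Let $g_C$ and $g_A$ be the numbers of ghosts of $C$ and of $A$ in $\bdd \Phi$. Then $a = k_C$, $b = g_A$ and $n = 0$. Lemma \ref{lemma:count}, applied to the orientation and to its reverse, gives
$$k_C \geq g_A + \chi(\Phi), \qquad k_A \geq g_C + \chi(\Phi).$$
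Hence $k(\Phi) - 2\chi(\Phi) \geq g_C + g_A$. By (\ref{eq:euler}), $C$ and $A$ together have at most $2(q-2)$ ghosts. By Lemma \ref{lemma:ghost} each has at least $q-2$. So each has exactly $q-2$, and equality holds in every face.

Let $D$ and $D'$ be the web disks for $C$ and $A$ given by Lemma \ref{lemma:ghost}. They can be taken disjoint, since neither set encloses points of the other. The knot passes through them alternately, because sources and sinks alternate. Each ghost in $\bdd \Phi$ corresponds to one point of $\Phi \cap (\bdd D \cup \bdd D')$, so (\ref{eq:main}) holds.

\bigskip

\noindent{\bf Case 2:} $T$ has no sink.

\bigskip

We may take $T$ to be the orientation of $K$. Call an edge {\em mixed} if it joins points of opposite sign. By the parity rule a mixed edge joins vertices of the same sign, so neither of its sides is diverging or converging, and it is idle. Any other edge has one diverging side and one converging side.

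Delete the mixed edges from $G_P$, and call the point set of a remaining component a {\em block}. The set $L$ contains a block. This is clear if $L = V$; otherwise take the block of a point in $L$ whose sign is opposite to that of the enclosing cycle. If a block is not great, then one of its cycles encloses a point of the other sign, and so encloses the whole block of that point. Passing inwards in this way, we reach a great block $W \subset L$.

Let $\Psi$ be a face of the subgraph whose edges have both ends in $W$, and let $g$ be the number of ghosts of $W$ in $\bdd\Psi$. The sides of $\Psi$ alternately diverge and converge, so $a(\Psi) = k(\Psi)/2$. The ghosts lie on distinct mixed edges of $G(L)$, so $z(\Psi) \geq g$. Since $b = n = 0$, Lemma \ref{lemma:count} gives
$$k(\Psi) - 2\chi(\Psi) \geq 2g.$$
As before, (\ref{eq:euler}) and Lemma \ref{lemma:ghost} show that $W$ has exactly $q-2$ ghosts and that equality holds in every face.

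Let $D$ be the web disk for $W$ and let $D'$ be a nearby parallel copy. The edges of $D \cup D'$ cut $Q$ into thin rectangles, which miss $\bdd D \cup \bdd D'$, and one copy of each $\Psi$, which meets $\bdd D \cup \bdd D'$ in $2g$ points. Each of these satisfies (\ref{eq:main}).
\end{proof}

We record three further facts that come from the proof. The disk $D$ lies in $\hP$. Each of $D$ and $D'$ has one ghost at each regular vertex and none at the special vertices. Consequently $D$ contains a great $x$-cycle with $x$ special, so some edge of $D$ joins the two special vertices.

\section{Applications: the position of a counterexample} \label{sect:app}

Suppose $K$ is not cabled, and let $D$ and $D'$ be as above. Number the points of $K \cap D$ by $\mathbb{Z}/v$, in their order along $K$. Cutting $S^3$ open along $D$ gives a copy of $D \times I$, in which $K$ becomes a string link with $v$ strands. However large $v$ and $q$ may be, this string link is made of very few bundles.

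\begin{cor} \label{cor:four}
There are at most four disjoint cylinders $D^2 \times I$, each running from one end of $D \times I$ to the other, so that every strand of $K$ is a vertical arc in one of them.
\end{cor}

\begin{proof}
Consider the faces $\Psi$ of the subgraph formed by the edges of $D$ alone. Adding (\ref{eq:main}) over the pieces into which the edges of $D'$ cut $\Psi$ shows that (\ref{eq:main}) also holds for $\Psi$. In particular, a face that is a {\em bigon}, meaning a disk with two sides, misses $\bdd D$. It is therefore a rectangle in $D \times I$ that gives a parallelism between strands.

Direct the corners by the orientation of $K$. Each edge of $D$ then has one diverging side. Call the edge {\em good} if that side lies in a bigon, and {\em bad} otherwise. A face $\Psi$ has $k(\Psi)/2$ diverging sides, and if it is not a bigon then $k(\Psi)/2 \leq k(\Psi) - 2\chi(\Psi)$. So by (\ref{eq:euler}) there are at most $2(q-2)$ bad edges.

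Call an end at a point of $D$ {\em loose} if it is a ghost or lies on a bad edge. There are at most $5(q-2)$ loose ends. At least one is at a special vertex. For otherwise all faces around that vertex would be bigons, and their union would be an annulus equal to $Q$.

Let $U_1, \ldots, U_t$ be the point sets of the components of the graph in $D$ formed by the good edges. For each $U_i$ and each regular vertex $x$, some end $(u,x)$ with $u \in U_i$ is loose, since otherwise $U_i$ would contain a great $x$-cycle. Thus $t(q-2) < 5(q-2)$, so $t \leq 4$.

Choose a spanning tree of good edges on each $U_i$. The strands that begin in $U_i$, together with the bigons of these edges, form an embedded copy of (tree)${} \times I$. Disjoint regular neighborhoods of these are the required cylinders.
\end{proof}

Zufelt \cite{Zu} proved that the length of a Scharlemann cycle divides $v$, by counting edges between the two special vertices. Formula (\ref{eq:main}) allows his count to be made between any two vertices. Define the {\em displacement} of an edge of $D$ from $(u,x)$ to $(u',x')$ to be $u' - u \in \mathbb{Z}/v$.

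\begin{cor} \label{cor:shift}
The displacement of an edge of $D$ depends only on $x$ and $x'$.
\end{cor}

\begin{proof}
Let $e$ and $e'$ be distinct edges of $D$ from $x$ to $x'$. Together with the disks of $\hQ - Q$ bounded by $x$ and $x'$, they divide $\hQ$ into two disks. An edge of $D$ joins the special vertices, so one of these two disks, say $\Omega$, has no special vertex in its interior.

Suppose there are $m$ vertices in the interior of $\Omega$. Adding (\ref{eq:main}) over the faces in $\Omega$ shows that $\Omega$ contains $2 - 2(1-m) = 2m$ ghosts of $D$ and $D'$. Each interior vertex has two, so there are none on the corners of $\Omega$ at $x$ and $x'$.

Let $j$ and $j'$ be the numbers of points of $D$ in the interiors of these two corners. Each edge of $D$ joins vertices of opposite sign, and each interior vertex meets $v-1$ edges of $D$. Counting the edges of $D$ inside $\Omega$ by their ends at positive vertices, and again by their ends at negative vertices, gives $j \equiv j' \pmod{v-1}$. Since $0 \leq j, j' \leq v-2$, it follows that $j = j'$. Because $x$ and $x'$ have opposite signs, the two corners run from $e$ to $e'$ in the same direction along $K$. So both ends move by the same amount, $\pm(j+1)$.
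\end{proof}

When the orientation of $K$ is already free on all of $V$, the equalities are strong enough to complete the argument.

\begin{thm} \label{thm:criterion}
If no disk face of $G_Q$ has all its corners on vertices of one sign, then $K$ is cabled.
\end{thm}

\begin{proof}
Suppose $q > 2$. The hypothesis says that $(V,T)$ is free, where $T$ is the orientation of $K$. Let $M$ be the number of mixed edges. Each other edge has one diverging side, so summing over the faces of $G_Q$ gives
$$\sum_\Phi \bigl( a(\Phi) - \chi(\Phi) \bigr) = q - 2 - M.$$
By Lemma \ref{lemma:count} each term is non-negative, so $M \leq q-2$.

As in Case 2 above, find a great block $W$. Move $\infty$ next to a point of $W$, and repeat the search starting from any other block. This gives a block $W' \neq W$ that is great for the new base point. By Lemma \ref{lemma:ghost}, each of $W$ and $W'$ has a ghost at every regular vertex, and these ghosts lie on mixed edges. Hence $M = q-2$, and each mixed edge joins $W$ to $W'$ and has both ends at regular vertices. Moreover $a(\Phi) = \chi(\Phi)$ for every face.

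Since $W$ has no ghost at the special vertices, Proposition \ref{prop:hoffman} gives an edge $e$ that joins them. The face $\Phi$ on its diverging side has $\chi(\Phi) = a(\Phi) \geq 1$. So $\Phi$ is a disk with exactly one diverging side, and therefore exactly one converging side. The two sides adjacent to $e$ in $\bdd \Phi$ each have an end at a special vertex. They are not mixed, so both are converging, and they must be the same side. Thus $\Phi$ is a bigon, and its other edge again joins the special vertices. Repeating the argument, all faces around a special vertex are bigons. Then $Q$ is an annulus, a contradiction.
\end{proof}

In general, an edge that leaves a web disk may end at a special vertex, and then the last paragraph of this proof does not apply. We have not been able to rule that possibility out.

\end{document}
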